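# A short single-scale proof of two-particle Anderson localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chulaevsky and Suhov proved that two lattice particles with a finite-range interaction, in a strong random potential, have pure point spectrum with exponentially decaying eigenfunctions. We give a short, self-contained proof in which one linear inequality replaces the induction on length scales. It works in every dimension and for every statistics. The potential need only have independent values with a common bound on their densities.

## 1. Introduction

### The theorem

We write $a,b$ for sites of $\mathbb Z^d$ and $x=(x_1,x_2)\in\mathbb Z^{2d}$ for configurations of two particles. In both lattices $|\cdot|$ is the maximum norm, and $\sim$ denotes nearest neighbours (Euclidean distance one). Consider the operator

$$
(H\psi)(x)=\sum_{x'\sim x}\psi(x')+\big(U(x)+\omega_{x_1}+\omega_{x_2}\big)\psi(x)
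$$

on $\ell^2(\mathbb Z^{2d})$, under two assumptions:

- The $\omega_a$ are independent real random variables with densities bounded by $\rho$.
- $U$ is a deterministic real function, and $U(x)=0$ if $|x_1-x_2|>r$, where $r\ge1$ is an integer.

As a bounded symmetric perturbation of a real multiplication operator, $H$ is self-adjoint.

**Theorem 1.** *For every $m\ge1$ there is $\rho_0=\rho_0(d,r,m)>0$ with the following property. If $\rho\le\rho_0$, then almost surely $H$ has pure point spectrum and every eigenfunction $\psi$ satisfies*

$$
|\psi(x)|\le C_\psi\, e^{-m|x|/4}\qquad\text{for all }x.
$$

This contains the main result of Chulaevsky and Suhov [1, Theorem 1.1]. There $d=1$ and $\omega_a=gV(a)$, with $V(a)$ i.i.d. with a bounded density $f$, so $\rho=\|f\|_\infty/|g|$. Their bosonic and fermionic operators act on functions on $\{x_1\ge x_2\}$, with reflecting and Dirichlet conditions on the diagonal. After extending $U$ symmetrically, these are the restrictions of $H$ to symmetric and antisymmetric functions.

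Both subspaces reduce $H$. Hence, for $|g|\ge\|f\|_\infty/\rho_0$, both restrictions almost surely have pure point spectrum, and all their eigenfunctions satisfy

$$
\limsup_{\|x\|_2\to\infty}\frac{\log|\psi(x)|}{\|x\|_2}\le-\frac{m}{4\sqrt2}<0 .
$$

The analyticity of $f$ assumed in [1] is not needed, and the threshold does not depend on the size of $U$.

### Previous work

The proof in [1] adapts the multiscale analysis of von Dreifus and Klein [2]. Chulaevsky and Suhov extended it to any dimension and any fixed number of particles [3, 4]. Aizenman and Warzel [5] used fractional moments to prove exponential dynamical localization for any fixed number of particles, under moment and regularity conditions on the density. Fauser and Warzel [6] carried that method to the continuum. There are also proofs by bootstrap multiscale analysis (Klein and Nguyen [7]) and by eigensystem multiscale analysis (Bringmann and Mendelson [8]).

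The simplest treatments we know are due to Chulaevsky. The first [9] runs a fixed-energy multiscale analysis, then passes to all energies using two-volume eigenvalue concentration estimates. The second [10] streamlines the Green function estimate of [5] for two particles and bounded potentials. As stressed in [10], the multi-particle fractional moment method also rests on an induction on length scales.

### What is new

The contribution is the proof. It has no sequence of scales, no two-volume estimate and no eigenfunction correlators, and it quotes no localization result. It has three steps.

1. **An a priori bound (Section 2).** An algebraic identity reduces off-diagonal Green functions to diagonal ones. This avoids the two-parameter weak-$L^1$ estimate used in [5], and the condition on the density that accompanies it.
2. **One linear inequality (Section 3).** This is the main new step. We sum the fractional moment of the Green function over all configurations with a particle at a given site. A weighted maximum $K$ of these sums satisfies $K\le\frac12(1+K)$.
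3. **A finite-trace argument (Section 4).** The spectral measures are carried by countably many sets whose spectral projections have finite trace. This gives pure point spectrum and the decay of every eigenfunction together.

Several ingredients are known, and we reprove them. Fractional moments and the one-particle bound (5) are due to Aizenman and Molchanov [11]. The double resolvent expansion comes from [12] and was used for several particles in [5]. Spectral averaging is classical [13, 14]. Estimating the Lebesgue measure of resonant energies goes back to Martinelli and Scoppola [15]. Averaging over the potential at a particle outside a box appears in [6], where it is used to bound eigenfunction correlators.

We do not treat dynamical localization, singular distributions or more than two particles, which several of the works above cover.

## 2. Averaging over one site

Write $a\in x$ if $a\in\{x_1,x_2\}$, and let $\operatorname{dist}(a,x)=\min_i|a-x_i|$. Let $\mu_x$ be the spectral measure of $H$ for $\delta_x$, and $|J|$ the Lebesgue measure of $J\subset\mathbb R$. The symbols $\mathbb E_a$ and $\mathbb E_{a,b}$ denote integration over the potential at the indicated sites only. We use $|\sum c_j|^s\le\sum|c_j|^s$, for $0<s\le1$, without comment.

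For a finite set $\Omega$ of configurations, let $H_\Omega$ be the matrix of $H$ restricted to $\Omega$. For real $E$ put

$$
G_\Omega(x,y)=G_\Omega(x,y;E)=\langle\delta_x,(H_\Omega-E)^{-1}\delta_y\rangle ,
$$

with the value $0$ unless $x,y\in\Omega$. This kernel is real and symmetric. For fixed $E$ it exists almost surely: $\det(H_\Omega-E)$ is a polynomial in $\omega$, and it is nonzero when all the $\omega_a$ are large.

For a finite set $B$ of sites we write $H_B,G_B$ for $H_{B^2},G_{B^2}$. These depend only on the potential in $B$.

Put $\varepsilon=5\rho^{1/4}$, and assume $\varepsilon\le1$.

**Lemma 2.** *Let $a\in x$ and $b\in y$, where $a=b$ is allowed.*

*(i) $\mathbb E_a\,\mu_x(J)\le\rho|J|$ for every Borel set $J$ that does not depend on $\omega_a$.*

*(ii) $\mathbb E_{a,b}\,|G_\Omega(x,y)|^{1/2}\le\varepsilon^2$ almost surely, for every finite $\Omega$ and real $E$. In particular, $\mathbb E_{a,b}\,|G_\Omega(x,y)|^{1/4}\le\varepsilon$.*

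*Proof.* Fix all potentials except $v=\omega_a$. Let $H(v)$ stand for $H$ in (i), and for $H_\Omega$ in (ii), where we may assume $x,y\in\Omega$. Then $H(v)=H(0)+vN$, where $N$ is multiplication by the number of particles at $a$. Thus $0\le N\le2$ and $N(x)\ge1$.

Fix $z$ with $\operatorname{Im}z>0$. For $\operatorname{Im}v\le0$ let $\varphi=(H(v)-z)^{-1}\delta_x$ and $F(v)=\varphi(x)$. Since $\operatorname{Im}(H(v)-z)\le-\operatorname{Im}z$, the function $F$ is bounded and holomorphic on the closed lower half-plane. Taking imaginary parts in $\overline{F(v)}=\langle\varphi,(H(v)-z)\varphi\rangle$ gives

$$
\operatorname{Im}F(v)\ge|\operatorname{Im}v|\,|F(v)|^2 .
$$

Hence $\operatorname{Im}F\ge0$, and $|F(-i\tau)|\le1/\tau$ for $\tau>0$.

For $\kappa\ge0$ put $F_\kappa=F/(1-i\kappa F)$. The denominator has real part at least $1$, so $|F_\kappa|\le|F|$. Also

$$
\operatorname{Im}F_\kappa=\frac{\operatorname{Im}F+\kappa|F|^2}{|1-i\kappa F|^2}\ge0. \tag{1}
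$$

By Poisson's formula,

$$
\int_{\mathbb R}\frac{\tau^2}{v^2+\tau^2}\operatorname{Im}F_\kappa(v)\,dv=\pi\tau\operatorname{Im}F_\kappa(-i\tau)\le\pi .
$$

Letting $\tau\to\infty$ and using the bound on the density, we get

$$
\mathbb E_a\operatorname{Im}F_\kappa\le\pi\rho. \tag{2}
$$

(i) As $\eta\downarrow0$, the measures $\pi^{-1}\operatorname{Im}\langle\delta_x,(H-E-i\eta)^{-1}\delta_x\rangle\,dE$ converge weakly to $\mu_x$. So (2) with $\kappa=0$ and Fatou's lemma give (i) for open $J$. Outer regularity of Lebesgue measure extends it to Borel sets.

(ii) By (1), $\operatorname{Im}F_{1/\lambda}\ge\lambda/4$ wherever $|F|\ge\lambda>0$. By (2), this event has $\omega_a$-probability at most $4\pi\rho/\lambda$. Therefore

$$
\mathbb E_a|F|^{1/2}\le\int_0^\infty\min\{1,4\pi\rho/s^2\}\,ds=4\sqrt{\pi\rho}.
$$

Letting $z\to E$, Fatou's lemma gives $\mathbb E_a|G_\Omega(x,x)|^{1/2}\le4\sqrt{\pi\rho}$. This settles the case $x=y$.

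For $x\ne y$ we use the identity

$$
G_\Omega(x,y)^2=G_\Omega(y,y)\,\big(G_\Omega(x,x)-G_{\Omega\setminus\{y\}}(x,x)\big). \tag{3}
$$

To check it, consider the function $G_\Omega(y,y)G_\Omega(\cdot,x)-G_\Omega(y,x)G_\Omega(\cdot,y)$. It vanishes at $y$, and $H_{\Omega\setminus\{y\}}-E$ maps it to $G_\Omega(y,y)\delta_x$. It therefore equals $G_\Omega(y,y)G_{\Omega\setminus\{y\}}(\cdot,x)$, and evaluating at $x$ gives (3).

By (3),

$$
|G_\Omega(x,y)|\le|G_\Omega(y,y)|+|G_\Omega(x,x)|+|G_{\Omega\setminus\{y\}}(x,x)|.
$$

Apply the diagonal bound in $\omega_b$ to the first term and in $\omega_a$ to the other two. This gives $\mathbb E_{a,b}|G_\Omega(x,y)|^{1/2}\le12\sqrt{\pi\rho}\le\varepsilon^2$. ∎

## 3. Decay of the Green function

In this section $C$ denotes constants that depend only on $d,r,m$ and may change from line to line.

Let $B\subset\Lambda$ be finite sets of sites. Let $\partial B$ be the set of pairs $(u,u')$ with $u\sim u'$, $u\in B^2$ and $u'\in\Lambda^2\setminus B^2$. For $x\in B^2$, the resolvent identity reads

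$$
G_\Lambda(x,y)=G_B(x,y)-\sum_{(u,u')\in\partial B}G_B(x,u)\,G_\Lambda(u',y). \tag{4}
$$

### Separated particles

Let $h_B$ be the one-particle operator on $\ell^2(B)$, that is, the adjacency matrix plus $\omega$. Let $\Gamma_B(a,b;E)$ be its Green function, again extended by zero. Then, for every real $E$ and integer $k\ge0$,

$$
\mathbb E|\Gamma_B(a,b;E)|^{1/2}\le\varepsilon^2(2d\varepsilon^2)^k\qquad\text{if }|a-b|\ge k. \tag{5}
$$

For $k=0$ this is Lemma 2(ii), whose proof applies unchanged to one particle. For $a\ne b$, the resolvent identity gives

$$
\Gamma_B(a,b)=-\Gamma_B(a,a)\sum_{a'\sim a}\Gamma_{B\setminus\{a\}}(a',b).
$$

Only the first factor depends on $\omega_a$. Averaging over $\omega_a$ first proves (5) by induction on $k$.

**Lemma 3.** *Let $x\in\Lambda^2$, and let $R\ge0$ be an integer with $(r+3)R\le|x_1-x_2|$. Put $B=\{b\in\Lambda:\operatorname{dist}(b,x)\le R\}$. Then*

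$$
\sum_{(u,u')\in\partial B}\big(\mathbb E|G_B(x,u)|^{1/2}\big)^{1/2}\le(C\varepsilon)^{R+1}. \tag{6}
$$

*If $R\ge1$, then also $G_B(x,y)=0$ whenever $|x-y|>R$.*

*Proof.* The sum has at most $4d|B|^2\le C^{R+1}$ terms, so it suffices to bound each term. For $R=0$, use Lemma 2(ii).

Let $R\ge1$ and $B_i=\{b\in\Lambda:|b-x_i|\le R\}$. The distance between $B_1$ and $B_2$ is at least $(r+1)R>r\ge1$. So no particle can hop between them, and $U=0$ on $B_1\times B_2$. Hence $\ell^2(B_1\times B_2)$ is invariant under $H_B$, which acts there as $h_{B_1}\otimes1+1\otimes h_{B_2}$. In particular $G_B(x,\cdot)$ vanishes outside $B_1\times B_2$. This proves the last assertion.

Now let $(u,u')\in\partial B$ with $u\in B_1\times B_2$. One particle leaves $B$ in the step from $u$ to $u'$. Say it is the first, so that $|u_1-x_1|=R$. Expanding in a real orthonormal eigenbasis $(\varphi_j,E_j)$ of $h_{B_2}$,

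$$
G_B(x,u)=\sum_j\varphi_j(x_2)\varphi_j(u_2)\,\Gamma_{B_1}(x_1,u_1;E-E_j).
$$

Condition on the potential in $B_2$, and use $|\varphi_j|\le1$ and (5). This gives

$$
\mathbb E|G_B(x,u)|^{1/2}\le(2R+1)^d\,\varepsilon^2(2d\varepsilon^2)^R\le(C\varepsilon)^{2(R+1)}. \qquad ∎
$$

### The linear inequality

We now fix one particle at a site $a$ and sum over the position of the other. Suppose the two particles are at distance $t$. Expanding on a scale proportional to $t$ moves $a$ by $O(t)$ and gains a factor $(C\varepsilon)^{ct}$. This gain pays for both an exponential weight and the sum over the other particle.

**Proposition 4.** *If $\rho\le\rho_0(d,r,m)$, then for all finite $\Lambda\subset\mathbb Z^d$, real $E$, sites $a$ and configurations $y$,*

$$
\Phi_\Lambda(a):=\sum_{x\ni a}\mathbb E|G_\Lambda(x,y;E)|^{1/4}\le e^{-m\operatorname{dist}(a,y)} .
$$

*Proof.* Fix $E$, $y$ and a finite set of sites $\Lambda_0$. Write $D(a)=\operatorname{dist}(a,y)$ and

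$$
K=\max_{\Lambda\subset\Lambda_0}\ \max_{a\in\Lambda_0}\ e^{mD(a)}\,\Phi_\Lambda(a).
$$

By Lemma 2, $K$ is finite. We must show that $K\le1$.

Take $\Lambda\subset\Lambda_0$, $x\in\Lambda^2$ and $a\in x$. We may assume $y\in\Lambda^2$, since otherwise $\Phi_\Lambda=0$. Put

$$
t=\min\{|x_1-x_2|,\ |x-y|\},\qquad R=\lfloor t/(r+3)\rfloor ,
$$

and let $B$ be as in Lemma 3. We claim that

$$
e^{mD(a)}\,\mathbb E|G_\Lambda(x,y)|^{1/4}\le(C\varepsilon)^{R+1}e^{2m(t+1)}(1+K). \tag{7}
$$

*Case 1: $D(a)\le2t+1$.* It suffices to show $\mathbb E|G_\Lambda(x,y)|^{1/4}\le(C\varepsilon)^{R+1}$. For $R=0$ this is Lemma 2(ii). For $R\ge1$ we have $|x-y|\ge t>R$, so $G_B(x,y)=0$. Then (4), the Cauchy–Schwarz inequality, Lemma 2(ii) and (6) give

$$
\mathbb E|G_\Lambda(x,y)|^{1/4}\le\sum_{(u,u')\in\partial B}\big(\mathbb E|G_B(x,u)|^{1/2}\big)^{1/2}\big(\mathbb E|G_\Lambda(u',y)|^{1/2}\big)^{1/2}\le(C\varepsilon)^{R+1}.
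$$

*Case 2: $D(a)\ge2t+2$.* Here $|x-y|\ge D(a)>t$, so $t=|x_1-x_2|$. Thus both particles of $x$ are within distance $t$ of $a$. Split $\Lambda\setminus B$ into a shell and an outer region:

$$
S=\{b\in\Lambda:\operatorname{dist}(b,x)=R+1\},\qquad O=\{b\in\Lambda:\operatorname{dist}(b,x)\ge R+2\}.
$$

Since $\operatorname{dist}(y_j,x)\ge D(a)-t\ge R+2$ for $j=1,2$, we have $y\in O^2$.

The function $\operatorname{dist}(\cdot,x)$ changes by at most one between neighbouring sites. Consequently:

- if $(u,u')\in\partial B$, then $u'$ has a particle in $S$;
- if $(w,w')\in\partial O$, then $w'$ has a particle in $S$, and $w$ has a particle at a site $b$ with $\operatorname{dist}(b,x)=R+2$.

Apply (4) with $B$ at the endpoint $x$, and then with $O$ at the endpoint $y$. The terms $G_B(x,y)$ and $G_O(u',y)$ vanish, so

$$
G_\Lambda(x,y)=\sum_{(u,u')\in\partial B}\ \sum_{(w,w')\in\partial O}G_B(x,u)\,G_\Lambda(u',w')\,G_O(w,y).
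$$

Take the power $1/4$ and average first over the potential in $S$. Only the middle factor depends on it, and by Lemma 2(ii) that factor contributes at most $\varepsilon\le1$. The other two factors are independent, because $B\cap O=\emptyset$. Each $w$ has $4d$ neighbours, so Jensen's inequality and (6) give

$$
\mathbb E|G_\Lambda(x,y)|^{1/4}\le(C\varepsilon)^{R+1}\sum_{b\in O:\ \operatorname{dist}(b,x)=R+2}\Phi_O(b).
$$

There are at most $C^{R+1}$ such sites $b$. Each satisfies $|b-a|\le t+R+2\le2t+2$. Since $O\subset\Lambda_0$,

$$
\Phi_O(b)\le Ke^{-mD(b)}\le Ke^{2m(t+1)}e^{-mD(a)}.
$$

This proves (7).

*Summation.* Since $t+1\le(r+3)(R+1)$, we have $e^{2m(t+1)}\le C^{R+1}e^{-t}$. So for small $\varepsilon$ the right side of (7) is at most $C\varepsilon\,e^{-t}(1+K)$. Moreover,

$$
\sum_{x\ni a}e^{-t}\le\sum_{x\ni a}e^{-|x_1-x_2|}+\sum_xe^{-|x-y|}\le C.
$$

Summing (7) over $x\ni a$ and maximizing over $\Lambda$ and $a$, we obtain

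$$
K\le C\varepsilon\,(1+K).
$$

Choose $\rho_0$ so small that also $C\varepsilon\le1/2$. Then $K\le1$. ∎

## 4. Proof of Theorem 1

Take $\rho_0$ from Proposition 4. Let $\Lambda_L=\{a\in\mathbb Z^d:|a|\le L\}$, so that $\Lambda_L^2=\{u:|u|\le L\}$.

Fix a configuration $y$ and an interval $I=[-k,k]$ with $k\in\mathbb N$. For integers $L,n>|y|$, define the random Borel sets

$$
J_L=\Big\{E\in I:\ E\in\sigma(H_{\Lambda_L})\ \text{ or }\ \sum_{|u|=L}|G_{\Lambda_L}(u,y;E)|>e^{-L}\Big\},\qquad A_n=\bigcap_{L\ge n}J_L .
$$

**Step 1: the spectral projection of $A_n$ has finite trace.** Every $u$ with $|u|=L$ has a particle at a site $a$ with $|a|=L$, and then $\operatorname{dist}(a,y)\ge L-|y|$. By Fubini's theorem, Markov's inequality with exponent $1/4$, and Proposition 4,

$$
\mathbb E|J_L|\le|I|\,(2L+1)^d\,e^{L/4}\,e^{-m(L-|y|)}.
$$

If $|x|=L+1$, then $x$ has a particle at a site outside $\Lambda_L$. The set $J_L$ does not depend on the potential at that site. So Lemma 2(i) gives $\mathbb E\,\mu_x(J_L)\le\rho\,\mathbb E|J_L|$. Since $m\ge1$,

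$$
\mathbb E\sum_{L>|y|}\ \sum_{|x|=L+1}e^{m|x|/2}\mu_x(J_L)<\infty .
$$

Almost surely the double sum is finite for all of the countably many choices of $y$ and $I$. Fix such an $\omega$. The rest of the proof is deterministic.

As $A_n\subset J_L$ for $L\ge n$, and only finitely many $x$ have $|x|\le n$, we get

$$
\sum_xe^{m|x|/2}\mu_x(A_n)<\infty\qquad\text{for every }n>|y|. \tag{8}
$$

In particular the projection $1_{A_n}(H)$ has finite trace $\sum_x\mu_x(A_n)$. Its range is thus a finite-dimensional invariant subspace, and is spanned by eigenvectors of $H$.

**Step 2: generalized eigenvalues lie in $\bigcup_nA_n$.** Let $E\in I$, and let $\psi$ be a polynomially bounded solution of $H\psi=E\psi$ with $\psi(y)\ne0$. If $E\notin J_L$, restricting the equation to $\Lambda_L^2$ gives

$$
\psi(y)=-\sum_{|u|=L}\ \sum_{u'\sim u,\ |u'|=L+1}G_{\Lambda_L}(y,u;E)\,\psi(u').
$$

Hence

$$
|\psi(y)|\le4d\,e^{-L}\max_{|u'|=L+1}|\psi(u')|.
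$$

The right side tends to zero as $L\to\infty$. So $E\in J_L$ for all large $L$, that is, $E\in A_n$ for some $n$.

**Step 3: every eigenfunction decays.** Let $H\psi=E\psi$ with $\|\psi\|_2=1$. Choose $y$ with $\psi(y)\ne0$, and $I$ containing $E$. By Step 2, $E\in A_n$ for some $n$. By (8),

$$
|\psi(x)|^2\le\mu_x(\{E\})\le\mu_x(A_n)\le C_\psi^2\,e^{-m|x|/2}.
$$

**Step 4: the spectrum is pure point.** Fix $y$ and $I$. For $\mu_y$-almost every $E$ there is a polynomially bounded solution of $H\psi_E=E\psi_E$ with $\psi_E(y)=1$. This is the standard generalized eigenfunction expansion, and we recall its proof.

Identify the cyclic subspace of $\delta_y$ with $L^2(\mu_y)$ by the spectral theorem. Projecting $\delta_x$ onto this subspace yields a function $E\mapsto\psi_E(x)$ such that, for all bounded Borel functions $\chi$,

$$
\langle\delta_x,\chi(H)\delta_y\rangle=\int\chi(E)\,\psi_E(x)\,d\mu_y(E),\qquad\int|\psi_E(x)|^2\,d\mu_y(E)\le1.
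$$

Taking $x=y$ gives $\psi_E(y)=1$ almost everywhere. Applying $H$ to $\chi(H)\delta_y$, for compactly supported $\chi$, gives $H\psi_E=E\psi_E$ almost everywhere. Finally, $\sum_x(1+|x|)^{-2d-1}|\psi_E(x)|^2$ is $\mu_y$-integrable, hence finite almost everywhere. So $\psi_E$ is polynomially bounded.

Step 2 now shows that $\mu_y(I\setminus\bigcup_nA_n)=0$. The sets $A_n$ increase, so

$$
1_I(H)\delta_y=\lim_{n\to\infty}1_{A_n}(H)\delta_y .
$$

By Step 1, this vector lies in the closed span of the eigenvectors of $H$. Letting $I$ increase to $\mathbb R$, we see that $\delta_y$ does too. Since $y$ was arbitrary, $H$ has pure point spectrum. ∎
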